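\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Intrinsic volumes of projections]{Intrinsic volumes of projections and Nakajima's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body in $\R^n$ is shown to be a ball if two intrinsic volumes of positive order of its $k$-dimensional projections are constant, for some $k\le n-2$. No regularity of the body is assumed. For instance, a body whose shadows of codimension two all have the same volume and the same surface area is a ball. The analogous statement is proved in every normed space whose unit ball is of class $C^2_+$. The proof uses the Newton tensors of the radii of curvature and a rigidity property of cofactor matrices. As an application, constant width and constant $k$-brightness characterize the ball for every $2\le k\le n-2$.
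\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A convex body\footnote{That is, a compact convex set with interior points.} $K\subset\R^n$ has {\it constant $k$-brightness} if its orthogonal projections $K|E$ onto the $k$-dimensional subspaces $E\in G(n,k)$ all have the same volume. For $k=1$ this is constant width. One such condition does not force $K$ to be a ball \cite{Firey}. In 1926, Nakajima \cite{Nak} proved that two conditions do, if $K$ is a smooth body in $\R^3$. Chakerian \cite{Cha} extended this to relative geometry, and Howard \cite{How} removed the smoothness assumption. Whether constant $i$-brightness and constant $j$-brightness, $i<j$, characterize the ball in $\R^n$ is known as {\it Nakajima's problem} (cf. \cite{GSW,Hug}).

For smooth bodies, Howard and Hug \cite{HH1} gave a positive answer for all pairs $(i,j)$ other than $(1,n-1)$ and $(n-2,n-1)$. For general bodies, they treated the pairs $(1,j)$ with $j<(n+1)/2$, and the pair $(1,3)$ in $\R^5$ \cite{HH2}. Hug \cite{Hug} then treated all pairs with $j\le n-2$, except $(1,n-2)$.

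\vskip0.2cm

In this paper we solve a stronger form of the problem for projections of codimension at least two. Let $V_l$ denote the $l$th intrinsic volume. By Kubota's formula, for $E\in G(n,k)$ and $l\le k$, the number $V_l(K|E)$ is a fixed multiple of the mean volume of the projections of $K$ onto the $l$-dimensional subspaces of $E$. Thus $V_l(K|E)$ is constant if $K$ has constant $l$-brightness. We assume only that two such means are constant.

\begin{thmx}\label{thm:A}
Let $1\le i<j\le k\le n-2$ and let $K$ be a convex body in $\R^n$. If $V_i(K|E)$ and $V_j(K|E)$ do not depend on $E\in G(n,k)$, then $K$ is a ball.
\end{thmx}

When $l<k$ and $l+k>n$, the Radon transform from $G(n,l)$ to $G(n,k)$ is not injective. So Theorem \ref{thm:A} cannot in general be reduced by inversion to a statement about brightness, even for smooth bodies.

The theorem has a counterpart in relative geometry. By a {\it gauge} we mean a convex body $K_0=-K_0$ of class $C^2_+$, that is, with $C^2$ boundary of positive Gauss curvature. For $E\in G(n,k)$ and $1\le l\le k$, put
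\[
 \beta_l(K,E)=\frac{v\big(K|E\,[l],\,K_0|E\,[k-l]\big)}{\vol_k(K_0|E)},
\]
where $v$ is the mixed volume in $E$ and $[l]$ indicates $l$ repetitions. If $K_0$ is the unit ball, $\beta_l(K,E)$ is a fixed multiple of $V_l(K|E)$.

\begin{thmx}\label{thm:B}
Let $K_0$ be a gauge and $K$ a convex body in $\R^n$, and let $1\le i<j\le n-2$. Suppose that, for $l=i$ and for $l=j$, the function $\beta_l(K,\cdot)$ is constant on $G(n,k_l)$, for some $k_l$ with $l\le k_l\le n-2$. Then $K$ is homothetic to $K_0$.
\end{thmx}

The choice $k_i=i$, $k_j=j$ answers Nakajima's problem for all pairs with $j\le n-2$, including the pair excluded in \cite{Hug}. Projections onto hyperplanes are not covered. In particular, we do not settle the case $(1,n-1)$, $n\ge4$.

As in \cite{HH1,HH2,Hug}, the first step is to turn the hypotheses into equations for the radii of curvature at antipodal normals. Our equations have non-trivial solutions (cf. Remark \ref{r:solutions}), so that the argument cannot be completed at a single point. We show instead that, if $K$ is not homothetic to $K_0$, they allow only finitely many radii, all of them multiple. A cofactor matrix is divergence free, and this prevents the radii from jumping between the allowed values.

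\vskip0.2cm

Section \ref{s:pre} collects the facts that we need from convexity and linear algebra. Section \ref{s:radii} derives and analyses the equations for the radii. Section \ref{s:proof} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{s:appl} discusses some consequences.

\section{Preliminaries and definitions}\label{s:pre}

Throughout, $m=n-1$, $B$ is the unit ball of $\R^n$, and $\Sph=\partial B$. The spherical Lebesgue measures on $\Sph$ and on $\Sph\cap U$, for a subspace $U$, are $\sigma$ and $\sigma_U$. The letters $c$, $C$ denote positive constants which may change from line to line.

\subsection{Mixed volumes and area measures}\label{ss:mixed}

Our reference is \cite{Sch}. Let $h_K$ be the support function of $K$. The mixed area measure $S(K_1,\dots,K_m)$ is a positive measure on $\Sph$, which is Minkowski linear and weakly continuous in each argument. We write $S_l(K)=S(K[l],B[m-l])$, and use a superscript $U$ for measures computed in a subspace $U$. For $\xi\in\Sph$,
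\begin{align}
 V(K_1,\dots,K_m,L)&=\frac1n\int_\Sph h_L\,dS(K_1,\dots,K_m),\label{mixed}\\
 v(K_1|\xi^\perp,\dots,K_m|\xi^\perp)&=\frac12\int_\Sph|\langle u,\xi\rangle|\,dS(K_1,\dots,K_m)(u).\label{cosine}
\end{align}
The integrals in \eqref{cosine} determine the even part of the measure. For $l\le k\le m$ and $\varphi$ continuous on $\Sph$,
\begin{equation}\label{kubota}
 \int_{G(n,k+1)}\int_{\Sph\cap U}\varphi\,dS^U_l(K|U)\,dU=c_{n,k}\int_\Sph\varphi\,dS_l(K),\qquad c_{n,k}>0 .
\end{equation}

By Minkowski's uniqueness theorem, $S_m(K)$ determines a convex body $K$ up to translation. The Aleksandrov--Fenchel inequality states that
\[
 V(K,L,K_3,\dots,K_n)^2\ge V(K,K,K_3,\dots,K_n)\,V(L,L,K_3,\dots,K_n).
\]
If $K_3,\dots,K_n$ have $C^1$ boundaries, equality holds only for homothetic $K$ and $L$ \cite[Section 7.6]{Sch}.

A gauge $K_0$ has $\lambda B$ as a summand and is a summand of $\lambda^{-1}B$, for some $\lambda>0$. These properties pass to projections. Hence, if $\dim U=k+1$,
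\begin{equation}\label{compare}
 \lambda^{k-l}S_l^U(K|U)\le S^U\big(K|U\,[l],K_0|U\,[k-l]\big)\le \lambda^{l-k}S_l^U(K|U).
\end{equation}

\subsection{Relative radii of curvature}\label{ss:radii}

By Aleksandrov's theorem, $h_K$ has a second order Taylor expansion at almost every $u\in\Sph$. Its Hessian at $u$ has $u$ in its kernel, and restricts to a positive semidefinite form $Q_K(u)$ on $u^\perp$. For the gauge, $Q_0(u):=Q_{K_0}(u)$ is positive definite and continuous in $u$, and $Q_0(-u)=Q_0(u)$.

We give $u^\perp$ the scalar product $Q_0(u)$, and let $R(u)$ be the self-adjoint operator that represents $Q_K(u)$. Its eigenvalues are the {\it relative radii} of $K$ at $u$. Note that $R(u)$ and $R(-u)$ act on the same Euclidean space.

The absolutely continuous part of $S_m(K)$ has density $\det Q_K$ (cf. \cite{Hug-ac}). Apply this to $K+tK_0$ and compare the coefficients of the powers of $t$. It follows that the absolutely continuous part of $S(K[l],K_0[m-l])$ has density
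\begin{equation}\label{density}
 \binom ml^{-1}e_l(R(u))\,\det Q_0(u),
\end{equation}
where $e_l$ is the $l$th elementary symmetric function of the eigenvalues.

\subsection{Newton tensors}\label{ss:newton}

We set $e_0=1$, and $e_s=0$ if $s$ is negative or exceeds the number of variables. For non-negative variables, Newton's inequalities imply
\begin{equation}\label{newton}
 e_se_t\ge e_{s-1}e_{t+1}\quad(0\le s\le t),\qquad\text{strictly if } e_t>0 .
\end{equation}

Let $R$ be a self-adjoint operator on an $m$-dimensional Euclidean space, with eigenvalues $r_1,\dots,r_m$. Its {\it Newton tensors} $T_l(R)$ are defined by $\cof(I+sR)=\sum_l s^l\,T_l(R)$, where $\cof$ is the matrix of cofactors. On the $\mu$th eigenvector of $R$, the operator $T_l(R)$ has the eigenvalue
\[
 t_l(\mu)=e_l(r_\kappa:\kappa\ne\mu),
\]
and we have
\begin{equation}\label{difference}
 t_l(\mu)-t_l(\nu)=(r_\nu-r_\mu)\,e_{l-1}(r_\kappa:\kappa\ne\mu,\nu).
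\end{equation}
Let $R_W$ denote the compression of $R$ to a subspace $W$. If $W$ is the hyperplane with unit normal $w$, then
\begin{equation}\label{compression}
 e_l(R_W)=\langle T_l(R)w,w\rangle .
\end{equation}

\section{The equations for the radii}\label{s:radii}

\subsection{From projections to Newton tensors}

\begin{prop}\label{p:equations}
Let $1\le l\le k\le n-2$ and $\rho_l>0$. Suppose that $\beta_l(K,E)=\rho_l^{\,l}$ for all $E\in G(n,k)$. Then:
\begin{enumerate}
\item $S_l(K)\le C\sigma$.
\item For almost every $u\in\Sph$,
\[
 T_l(R(u))+T_l(R(-u))=2\binom{m-1}{l}\rho_l^{\,l}\,I .
\]
\item $V(K[l],K_0[n-l])=\rho_l^{\,l}\vol_n(K_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\in G(n,k+1)$. By \eqref{cosine}, applied in $U$, the even part of the measure $S^U(K|U\,[l],K_0|U\,[k-l])$ equals $\rho_l^{\,l}S^U_k(K_0|U)$.

(1) A positive measure is at most twice its even part. So \eqref{compare} gives $S_l^U(K|U)\le C\sigma_U$, with $C$ independent of $U$. Now use \eqref{kubota}.

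(2) The support function of $K|U$ is the restriction of $h_K$ to $U$. Compare densities in the identity above, by means of \eqref{density}. For almost every pair $(u,U)$ with $u\in U$, we get
\begin{equation}\label{on-W}
 e_l(R(u)_W)+e_l(R(-u)_W)=2\binom{\dim W}{l}\rho_l^{\,l},
\end{equation}
where $W=U\cap u^\perp$. By Fubini's theorem and continuity in $W$, for almost every $u$ this holds for all $k$-dimensional $W\subset u^\perp$.

For such $u$, let $W\subset u^\perp$ have dimension $d\ge k$, and choose a $Q_0(u)$-orthonormal basis of $W$. Add up \eqref{on-W} over the $\binom dk$ coordinate subspaces of dimension $k$. Each principal minor of order $l$ occurs $\binom{d-l}{k-l}$ times, so that \eqref{on-W} holds for $W$ as well. The case $d=m-1$ gives (2), by \eqref{compression}.

(3) By (1) and \eqref{compare}, $S(K[l],K_0[m-l])$ is absolutely continuous. By \eqref{density} and the case $d=m$ of \eqref{on-W}, its even part is $\rho_l^{\,l}S_m(K_0)$. Since $h_{K_0}$ is even, the claim follows from \eqref{mixed}.
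\end{proof}

Under the hypotheses of Theorem \ref{thm:B}, we define $\rho_i,\rho_j>0$ by $\beta_l(K,\cdot)=\rho_l^{\,l}$.

\begin{lemma}\label{l:rho}
If $K$ is not homothetic to $K_0$, then $\rho_j<\rho_i$.
\end{lemma}

\begin{proof}
Let $v_l=V(K[l],K_0[n-l])/\vol_n(K_0)$. By the Aleksandrov--Fenchel inequality, $l\mapsto\log v_l$ is concave, and it vanishes at $0$. So $\rho_j=v_j^{1/j}\le v_i^{1/i}=\rho_i$. In case of equality, $\log v_l$ is linear for $0\le l\le j$. Since $j\ge2$, this gives $v_1^2=v_0v_2$, and $K$ is homothetic to $K_0$.
\end{proof}

\subsection{The algebraic system}

Fix $1\le i<j\le m-1$ and $0<\rho_j<\rho_i$. We study the pairs $R$, $R'$ of positive semidefinite operators on an $m$-dimensional Euclidean space such that
\begin{equation}\label{system}
 T_l(R)+T_l(R')=2\binom{m-1}{l}\rho_l^{\,l}\,I,\qquad l=i,j .
\end{equation}
Primes indicate quantities formed with $R'$.

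\begin{prop}\label{p:two}
Let $R$, $R'$ satisfy \eqref{system}. Then:
\begin{enumerate}
\item $R$ and $R'$ have rank at least $j$.
\item The space is an orthogonal sum $X\oplus Y$, with $p=\dim X\ge2$ and $q=\dim Y\ge2$, such that
\[
 R=aI_X\oplus bI_Y,\qquad R'=a'I_X\oplus b'I_Y,\qquad a>b,\quad a'<b' .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) First observe that, if $T_l(R)$ is a positive multiple of $I$, then so is $R$. Indeed, $t_l(\mu)>0$ for all $\mu$ implies $\rank R\ge l+1$, and then the last factor in \eqref{difference} is positive.

Suppose that $\rank R<j$. Then $T_j(R)=0$, so $R'=r'I$ by the observation. Hence $T_i(R)$ is a multiple of $I$. As $R$ is singular, the observation gives $T_i(R)=0$. Now \eqref{system} reads $\rho_l=2^{-1/l}r'$, which contradicts $\rho_j<\rho_i$. The same argument applies to $R'$.

(2) By (1), the last factor in \eqref{difference} is positive for $l=i$. So $T_i(R)$ has the same eigenspaces as $R$, with the order of the eigenvalues reversed, and likewise for $R'$. By \eqref{system}, $R$ and $R'$ have the same eigenspaces, and their eigenvalues are oppositely ordered.

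Suppose that there are three distinct eigenvalues, say $r_1>r_2>r_3$, so that $r_1'<r_2'<r_3'$. Let $\hat e_s=e_s(r_4,\dots,r_m)$. For $\{\kappa,\mu,\nu\}=\{1,2,3\}$, put
\[
 s_\kappa=\frac{t_j(\mu)-t_j(\nu)}{t_i(\mu)-t_i(\nu)}
 =\frac{\hat e_{j-1}+r_\kappa\hat e_{j-2}}{\hat e_{i-1}+r_\kappa\hat e_{i-2}} .
\]
The difference $s_1-s_3$ has the sign of $(r_1-r_3)\Delta$, where
\[
 \Delta=\hat e_{i-1}\hat e_{j-2}-\hat e_{i-2}\hat e_{j-1}\ge0
\]
by \eqref{newton}. Thus $s_1\ge s_3$ and, in the same way, $s_1'\le s_3'$. But $s_\kappa=s'_\kappa$ by \eqref{system}. Hence $\Delta=\Delta'=0$, and \eqref{newton} yields $\hat e_{j-2}=\hat e'_{j-2}=0$. Then
\[
 t_j(1)=\hat e_j+(r_2+r_3)\hat e_{j-1}+r_2r_3\hat e_{j-2}=0,
\]
and also $t'_j(1)=0$. This contradicts \eqref{system}. So there are at most two eigenspaces.

Finally, suppose that an eigenspace has dimension at least $m-1$, with eigenvalues $r$ and $r'$. Then \eqref{system} gives $r^l+r'^{\,l}=2\rho_l^{\,l}$ for $l=i,j$. The inequality between power means implies $\rho_j\ge\rho_i$, a contradiction.
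\end{proof}

We write $a^{[s]}$ for $s$ entries equal to $a$. With the notation of Proposition \ref{p:two}, the restriction of \eqref{system} to $X$ is
\begin{equation}\label{value}
 e_l\big(a^{[p-1]},b^{[q]}\big)+e_l\big(a'^{[p-1]},b'^{[q]}\big)=2\binom{m-1}{l}\rho_l^{\,l},\qquad l=i,j.
\end{equation}
Subtracting it from the restriction to $Y$, we obtain
\begin{equation}\label{balance}
 (a-b)\,e_{l-1}\big(a^{[p-1]},b^{[q-1]}\big)=(b'-a')\,e_{l-1}\big(a'^{[p-1]},b'^{[q-1]}\big),\qquad l=i,j .
\end{equation}
Both sides of \eqref{balance} are positive. This is clear if $b>0$, while $b=0$ implies $p\ge j$.

\begin{prop}\label{p:finite}
Only finitely many numbers occur as eigenvalues of solutions of \eqref{system}.
\end{prop}

\begin{proof}
Fix $p$ and $q$. The quadruples $(a,b,a',b')$ that occur form a semialgebraic set, so it suffices to show that this set is countable. Let $x=b/a$ and $y=a'/b'$, which lie in $[0,1)$, and let $\tau=b'/a$. Define
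\[
 \varphi_l(x)=e_{l-1}\big(1^{[p-1]},x^{[q-1]}\big),\qquad
 \Phi(x)=(1-x)\left(\frac{\varphi_i(x)^j}{\varphi_j(x)^i}\right)^{1/(j-i)} .
\]
Define $\psi_l$ and $\Psi$ in the same way, with $p$ and $q$ interchanged. Then \eqref{balance} becomes $(1-x)\varphi_l(x)=\tau^l(1-y)\psi_l(y)$, for $l=i,j$. It follows that
\begin{equation}\label{curve}
 \Phi(x)=\Psi(y),\qquad
 \tau^{j-i}=\frac{\varphi_j(x)\,\psi_i(y)}{\varphi_i(x)\,\psi_j(y)} .
\end{equation}

We claim that $d\Phi/dx<0$ on $(0,1]$. It is enough to show that $\varphi_i^j/\varphi_j^i$ is non-increasing there. This is clear for $i=1$, since $\varphi_1=1$. For $2\le l\le m-1$, let
\[
 \omega_l=\frac{x}{(l-1)\varphi_l}\frac{d\varphi_l}{dx},\qquad
 \tilde e_s=e_s\big(1^{[p-2]},x^{[q-2]}\big).
\]
Direct differentiation and Euler's identity give
\begin{align*}
 (l-1)\varphi_l\,\omega_l&=(q-1)\,x\,(\tilde e_{l-2}+\tilde e_{l-3}),\\
 (l-1)\varphi_l\,(1-\omega_l)&=(p-1)(\tilde e_{l-2}+x\,\tilde e_{l-3}),
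\end{align*}
and both expressions are positive. So, for $i\ge2$, the difference $\frac{\omega_j}{1-\omega_j}-\frac{\omega_i}{1-\omega_i}$ has the sign of
\[
 (1-x)\big(\tilde e_{i-2}\tilde e_{j-3}-\tilde e_{i-3}\tilde e_{j-2}\big),
\]
which is non-negative by \eqref{newton}. Hence $\omega_i\le\omega_j$, and so $j(i-1)\omega_i\le i(j-1)\omega_j$. This proves the claim. The same argument applies to $\Psi$.

Substitute the value of $\tau$ from \eqref{curve} in \eqref{value}. This gives
\begin{equation}\label{theta}
 a\,\theta_l(x,y)=\rho_l,\qquad l=i,j,
\end{equation}
for functions $\theta_l$ that are positive and real analytic when $x,y>0$. At $x=y=1$ the formula for $\tau$ gives $1$, so that $\theta_l(1,1)=1$. By \eqref{curve} and \eqref{theta}, the pair $(x,y)$ determines the quadruple.

Since $\Phi$ and $\Psi$ are strictly decreasing, at most two solutions have $xy=0$. The others lie on the real analytic arc
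\[
 z\mapsto\big(\Phi^{-1}(z),\Psi^{-1}(z)\big),\qquad 0\le z<\min\{\Phi(0^+),\Psi(0^+)\},
\]
which starts at $(1,1)$. Along this arc, the analytic function $\theta_j/\theta_i$ equals $1$ at $z=0$. Therefore it takes the value $\rho_j/\rho_i\ne1$ only at isolated points.
\end{proof}

\begin{remark}\label{r:solutions}
The system \eqref{system} can have solutions. Let $m=2p\ge4$, $i=1$, $j=m-1$, and take $q=p$, $a'=b$, $b'=a$, with $a>b>0$. Then \eqref{system} holds with $\rho_1=(a+b)/2$ and $\rho_j^{\,j}=(ab)^{p-1}\rho_1<\rho_1^{\,j}$.
\end{remark}

\section{The proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{s:proof}

In this section we show that the solutions of \eqref{system} cannot be the relative radii of a convex body. We first exclude a singular part of the Hessian of $h_K$, and then exclude jumps of the radii.

\subsection{Regularity of the support function}

In the next lemma, eigenvalues and traces refer to the standard scalar product.

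\begin{lemma}\label{l:regular}
Suppose that $S_j(K)\le C\sigma$, and that $Q_K(u)$ has at least $j$ eigenvalues not smaller than $\delta>0$, for almost every $u$. Then $h_K$ is locally $C^{1,1}$ on $\R^n\setminus\{0\}$, and $S_m(K)$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $\chi_\varepsilon$ be smooth probability densities on $\mathrm{SO}(n)$ that concentrate at the identity as $\varepsilon\to0$. Then
\[
 h_\varepsilon(x)=\int h_K(\vartheta x)\,\chi_\varepsilon(\vartheta)\,d\vartheta
\]
is smooth away from the origin. It is the support function of a convex body $K_\varepsilon$, and $K_\varepsilon\to K$. The second difference quotients of $h_K$ are non-negative. So Fatou's lemma gives
\[
 Q_{K_\varepsilon}(u)(w,w)\ge\int Q_K(\vartheta u)(\vartheta w,\vartheta w)\,\chi_\varepsilon(\vartheta)\,d\vartheta,\qquad w\perp u .
\]

By hypothesis, the trace of $Q_K$ on any subspace of dimension $m-j+1$ is at least $\delta$. Hence the same holds for $Q_{K_\varepsilon}$. Its $j$th largest eigenvalue is therefore at least $\delta/m$, and
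\[
 e_j(Q_{K_\varepsilon})\ge \frac1m\Big(\frac\delta m\Big)^{j-1}e_1(Q_{K_\varepsilon}).
\]
That is, $S_1(K_\varepsilon)\le CS_j(K_\varepsilon)$, with $C$ independent of $\varepsilon$. In the limit, $S_1(K)\le CS_j(K)\le C\sigma$.

Now $S_1(K_\varepsilon)$ is an average of rotated copies of $S_1(K)$, so $S_1(K_\varepsilon)\le C\sigma$. Thus the forms $Q_{K_\varepsilon}$ are uniformly bounded. Both conclusions follow by letting $\varepsilon\to0$.
\end{proof}

\subsection{A rigidity property of cofactor matrices}

The following lemma is an instance of the $A_\infty$ property of non-negative adjoint solutions of elliptic equations, due to Bauman \cite{Bau} and Fabes--Stroock \cite{FS}. We give a direct proof. It combines the isoperimetric inequality for Jacobians (cf. \cite{Mul}) with the usual barrier argument for the doubling property.

\begin{lemma}\label{l:cof}
Let $m\ge2$, let $f:\R^m\to\R$ be locally $C^{1,1}$, and let $F\subset\R^m$ be measurable. Suppose that, almost everywhere,
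\[
 D^2f\ge\delta I\ \text{ on }F,\qquad \cof D^2f=0\ \text{ on }\R^m\setminus F,
\]
where $\delta$ is a positive continuous function. Then either $F$ or $\R^m\setminus F$ has measure zero.
\end{lemma}

\begin{proof}
The symmetric matrix $M=\cof D^2f$ is divergence free in the sense of distributions. It vanishes outside $F$, and satisfies $cI\le M\le CI$ on each bounded part of $F$. Suppose that $\R^m\setminus F$ has positive measure, and take one of its density points as the origin. Let $B_r$ be the ball of radius $r$ about the origin, and let $\alpha(r)=|F\cap B_r|$. Then $\alpha(r)=o(r^m)$ as $r\to0$.

We first show that $\alpha(r)=0$ for some $r>0$. Let $\zeta\ge0$ be a compactly supported Lipschitz function, and put
\[
 g(z)=\sum_{y:\,\nabla f(y)=z}\zeta(y).
\]
Let $Z$ be a compactly supported $C^1$ vector field. Since $\det D^2f\ge0$, the area formula and the equation $\dv M=0$ give
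\[
 \int g\,\dv Z=\int\zeta\,(\dv Z)(\nabla f)\,\det D^2f
 =-\int\langle M\nabla\zeta,Z(\nabla f)\rangle .
\]
So the integrable function $g$ has total variation at most $\int|M\nabla\zeta|$. With $s=m/(m-1)$, the area formula and the Sobolev inequality yield
\[
 \Big(\int\zeta^{s}\det D^2f\Big)^{1/s}\le\|g\|_{L^{s}}\le C\int|M\nabla\zeta| .
\]
Take $\zeta$ equal to $1$ on $B_r$, equal to $0$ outside $B_{r+t}$, and linear in $|y|$ in between. Letting $t\to0$, we find
\[
 \alpha(r)^{1-1/m}\le C\,\frac{d\alpha}{dr}(r)\qquad\text{for almost every } r\in(0,1).
\]
If $\alpha$ were positive on $(0,1)$, integration would give $\alpha(r)\ge cr^m$, which is false.

Next we show that $\alpha(r)=0$ implies $\alpha(2r)=0$. Let $\eta=\max\{4r^2-|y|^2,0\}$ and let $N\ge3$. Then $\eta^N$ is a compactly supported $C^2$ function, so that
\[
 0=\int\operatorname{tr}\big(M\,D^2\eta^N\big)
 =2N\int_{F\cap B_{2r}}\eta^{N-2}\big[2(N-1)\langle My,y\rangle-\eta\operatorname{tr}M\big].
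\]
Almost every $y\in F$ satisfies $|y|\ge r$. So the integrand is positive when $N$ is large, and $\alpha(2r)=0$. By iteration, $F$ has measure zero.
\end{proof}

\begin{prop}\label{p:constant}
Let $h_K$ be locally $C^{1,1}$ on $\R^n\setminus\{0\}$. Suppose that, almost everywhere, the relative radii of $K$ belong to a fixed finite set, and that the smallest and the largest of them both have multiplicity at least two. Then the smallest and the largest relative radius are constant almost everywhere.
\end{prop}

\begin{proof}
Let $b$ be the least value that the smallest radius takes on a set of positive measure, and let $A\subset\Sph$ be the set where it takes this value. The form $Q_K-bQ_0$ has rank at most $m-2$ almost everywhere on $A$. By finiteness, $Q_K-bQ_0\ge cQ_0$ almost everywhere on $\Sph\setminus A$.

For $\xi\in\Sph$, consider $f(y)=(h_K-bh_{K_0})(\xi+y)$, $y\in\xi^\perp$. Put $u=(\xi+y)/|\xi+y|$, and let $\pi:\xi^\perp\to u^\perp$ be the orthogonal projection, which is an isomorphism. By homogeneity,
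\[
 D^2f(y)(w,w)=|\xi+y|^{-1}\,(Q_K-bQ_0)(u)(\pi w,\pi w).
\]
So Lemma \ref{l:cof} applies, with $F=\{y:u\notin A\}$. It shows that $A$ has either zero or full measure in each open hemisphere. Since $\Sph$ is connected and $\sigma(A)>0$, the set $A$ has full measure.

For the largest radius, use $ah_{K_0}-h_K$, where $a$ is the greatest value taken on a set of positive measure.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $K$ is not homothetic to $K_0$. Then $\rho_j<\rho_i$ by Lemma \ref{l:rho}. By Proposition \ref{p:equations} (2), the pair $R=R(u)$, $R'=R(-u)$ solves \eqref{system} for almost every $u$. By Propositions \ref{p:two} and \ref{p:finite}, $R(u)$ has rank at least $j$ and exactly two eigenvalues. These are both multiple and belong to a fixed finite set.

In particular, the positive relative radii are bounded away from zero. Hence $Q_K(u)$ has at least $j$ eigenvalues not smaller than a fixed $\delta>0$. In view of Proposition \ref{p:equations} (1), Lemma \ref{l:regular} applies. Proposition \ref{p:constant} then shows that the two eigenvalues $a>b$ of $R(u)$ are constant almost everywhere.

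These are also the eigenvalues of $R(-u)$. So $a'=b$ and $b'=a$ in Proposition \ref{p:two}, and \eqref{balance} gives
\[
 e_{j-1}\big(a^{[p-1]},b^{[q-1]}\big)=e_{j-1}\big(a^{[q-1]},b^{[p-1]}\big)>0 .
\]
If $p\ne q$, one list of arguments is obtained from the other by raising some entries from $b$ to $a$. Since $j\ge2$, this strictly increases a positive value of $e_{j-1}$. Thus $p=q=m/2$ almost everywhere.

Consequently $\det R(u)=(ab)^{m/2}$ is constant. As $S_m(K)$ is absolutely continuous, \eqref{density} gives
\[
 S_m(K)=(ab)^{m/2}S_m(K_0).
\]
The factor is not zero, because $K$ has interior points. By Minkowski's uniqueness theorem, $K$ is a translate of $\sqrt{ab}\,K_0$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:B} with $K_0=B$ and $k_i=k_j=k$.
\end{proof}

\section{Shadows and projection functions}\label{s:appl}

The two top intrinsic volumes of a $k$-dimensional body are its volume and half its surface area. So the case $(i,j)=(k-1,k)$ of Theorem \ref{thm:A} reads as follows.

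\begin{cor}
Let $2\le k\le n-2$. If all $k$-dimensional projections of a convex body in $\R^n$ have the same volume and the same surface area, then the body is a ball.
\end{cor}

The {\it $l$th projection function} of $K$ is the map $E\mapsto\vol_l(K|E)$ on $G(n,l)$. Taking $k_i=i$ and $k_j=j$ in Theorem \ref{thm:B}, we obtain the following.

\begin{cor}\label{c:nak}
Let $1\le i<j\le n-2$. If the $i$th and $j$th projection functions of a convex body $K\subset\R^n$ are proportional to those of a gauge $K_0$, then $K$ is homothetic to $K_0$. In particular, a convex body of constant width and constant $k$-brightness, for some $2\le k\le n-2$, is a ball.
\end{cor}

For $(i,j)\ne(1,n-2)$, Corollary \ref{c:nak} is due to Hug \cite{Hug}. For $(i,j)=(1,n-2)$ and $n=4,5$, it is due to Howard \cite{How} and Howard--Hug \cite{HH2}. These papers also allow less regular gauges.

\begin{remark}
One constant intrinsic volume is not enough in Theorem \ref{thm:A}. By Kubota's formula, $V_l(K|E)$ is constant on $G(n,k)$, $k\ge l$, for each of the non-spherical bodies of constant $l$-brightness in \cite{Firey}.
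\end{remark}

\begin{remark}
The restriction $k\le n-2$ is essential to the method. For $k=n-1$, equation \eqref{on-W} is available only for $W=u^\perp$. The system \eqref{system} is then replaced by two scalar equations, which do not confine the radii to a finite set. We do not know whether Theorem \ref{thm:A} holds for $k=n-1$ when $n\ge4$.
\end{remark}

\end{document}
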